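\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\TC{{\sf{TC}}}
\def\cat{{\sf{cat}}}
\def\cd{{\rm cd}}
\def\Min{{\rm Min}}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\N{\mathcal N}
\def\F{\mathcal F}

\begin{document}

\title[Nonpositive Curvature and Topological Complexity]{Nonpositive Curvature, Polyhedral Products and Topological Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed $n$-manifold of nonpositive sectional curvature has $\TC_r=rn$ for every $r\geq2$ in each of the following cases: the Ricci curvature is negative definite at some point; the Euler characteristic is nonzero; the metric is real analytic and the fundamental group has no nontrivial abelian normal subgroup. These facts come from one lower bound, valid for all compact locally CAT(0) polyhedra, which also contains the clique bound for right-angled Artin groups. We use it to compute all higher topological complexities of polyhedral products of surfaces over flag spheres. This gives, for each $n\geq7$, a smooth closed nonpositively curved $n$-manifold with $\TC=n+6$ whose fundamental group has no nontrivial abelian normal subgroup, and which has a finite cover with $\TC=2n$.
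\end{abstract}

\maketitle

\section{Main results}\label{sec:main}

The higher topological complexities of a finite complex $X$ satisfy $\TC_r(X)\leq r\dim X$. Following~\cite{FO}, they are recorded in the series
$$\F_X(x)=\sum_{r\geq1}\TC_{r+1}(X)\,x^r=\frac{P_X(x)}{(1-x)^2}.$$
For aspherical $X$ they depend only on $\pi_1(X)$, and Farber~\cite{Far} asked how to determine them from this group. Two families have complete answers, of very different shapes. For the right-angled Artin (RAA) group $H_\Gamma$ of a graph $\Gamma$,
\begin{equation}\label{raa}
\TC_r(H_\Gamma)=\max\{|C_1|+\cdots+|C_r|-|C_1\cap\cdots\cap C_r|\},
\end{equation}
where the $C_j$ run over the cliques of $\Gamma$~\cite{CP,GGY,FO}. Aguilar-Guzm\'an, Gonz\'alez and Oprea~\cite{AGO} used this formula to find numerators $P_X$ of every degree, and to explain Dranishnikov's example~\cite{Dra1} of a covering that raises $\TC$. For a non-elementary torsion-free hyperbolic group $\pi$, on the other hand, $\TC_r(\pi)=r\,\cd(\pi)$, by work of Farber--Mescher~\cite{FM}, Dranishnikov~\cite{Dra2} and Hughes--Li~\cite{HL}.

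Nonpositive curvature is the natural setting that includes both RAA groups and negatively curved manifolds. The best general estimate we know of for a closed nonpositively curved $n$-manifold is
$$\TC_r\geq rn-\max_{g\neq1}\cd\,C(g),$$
due to Espinosa Baro, Farber, Mescher and Oprea~\cite{EFMO}; here $C(g)$ is the centralizer of $g$. This estimate never reaches $rn$, and it is weak when centralizers are large. Maximality is known in some further situations, such as certain toral relatively hyperbolic groups~\cite{Li} and symplectically atoroidal manifolds~\cite{GM}.

Our first main result replaces the centralizers by the curvature tensor $R$ at a single point. Throughout, $r\geq2$, and closed manifolds are connected but need not be orientable.

\begin{theorem}\label{thm:riem}
Let $M$ be a closed Riemannian $n$-manifold of nonpositive sectional curvature, and put
$$\nu(M)=\min_{x\in M}\dim\{v\in T_xM\colon R(\cdot,\cdot)v=0\}.$$
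Then $\TC_r(M)\geq rn-\nu(M)$. In particular $\TC_r(M)=rn$ for all $r$, so that $P_M(x)=nx(2-x)$, if the Ricci curvature is negative definite at one point, or if $\chi(M)\neq0$.
\end{theorem}

For analytic metrics the bound can be read off from the fundamental group.

\begin{theorem}\label{thm:analytic}
Let $M$ be a closed $n$-manifold with a real analytic metric of nonpositive sectional curvature. Let $a$ be the largest rank of an abelian normal subgroup of $\pi_1(M)$. Then $\TC_r(M)\geq rn-a$. Equality holds for $M$ if $a=0$, and it always holds for some finite cover of $M$.
\end{theorem}

Both theorems come from a statement about singular spaces. By an \emph{NPC polyhedron} we mean a compact connected polyhedron whose topology is given by a locally CAT(0) length metric.

\begin{definition}\label{def:T}
Let $Y$ be an NPC polyhedron, $y\in Y$, and let $\tilde y$ be the base point over $y$ in the universal cover. An element $s\in\pi_1(Y,y)$ is a \emph{local translation at $y$} if its displacement function $d_s(w)=d(w,sw)$ is constant near $\tilde y$. The set of such elements is denoted by $T(Y,y)$.
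\end{definition}

The set $T(Y,y)$ need not be a group, but each subgroup contained in it is abelian (Lemma~\ref{lem:abelian}). Homology has coefficients in $\Z/2$. Call $y$ \emph{$n$-essential} if $H_n(Y)\to H_n(Y,Y-y)$ is nonzero. All points of a closed $n$-manifold are $n$-essential.

\begin{theorem}\label{thm:main}
For $1\leq j\leq r$, let $f_j\colon Y_j\to X$ be a locally isometric embedding of NPC polyhedra, and let $U_j\subseteq Y_j$ be a nonempty open set of $n_j$-essential points. Assume that, for every choice of points $y_j\in U_j$, a subgroup of $\pi_1(X)$ that is conjugate into each of the $r$ sets $f_{j*}T(Y_j,y_j)$ has rank at most $k$. Then
$$\TC_r(X)\geq n_1+\cdots+n_r-k.$$
\end{theorem}

The maps $f_j$ need not be globally injective, and in most applications they are the identity.

\begin{example}
Let $X$ be the Salvetti complex of $\Gamma$, and let $Y_j$ be the torus of a clique $C_j$. Then $T(Y_j,y_j)=\Z^{C_j}$. Passing to the abelianization of $H_\Gamma$ shows that $k=|C_1\cap\cdots\cap C_r|$ works. This is the lower bound in~(\ref{raa}). If instead $X=Y_j$ is a closed negatively curved manifold of dimension at least two, then $k=0$ works, and we recover maximality.
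\end{example}

In view of Theorem~\ref{thm:analytic}, one might expect that a closed nonpositively curved manifold can have non-maximal $\TC$ only when its fundamental group has a nontrivial abelian normal subgroup. This is false: combinatorics like that of~(\ref{raa}) occurs among closed manifolds. The examples are polyhedral products, and Theorem~\ref{thm:main} is sharp for all of them.

\begin{theorem}\label{thm:poly}
Let $K$ be a flag PL triangulation of $S^{d-1}$ with vertex set $[m]=\{1,\ldots,m\}$. Let $\Sigma_1,\ldots,\Sigma_m$ be compact connected surfaces with nonempty boundary and negative Euler characteristic, and let $J$ be the set of $i$ for which $\partial\Sigma_i$ is connected. Then $M=\mathcal Z(\{\Sigma_i,\partial\Sigma_i\},K)$ is a closed locally {\rm CAT(0)} manifold of dimension $n=m+d$, its fundamental group has no nontrivial abelian normal subgroup, and
$$\TC_r(M)=rn-\min_{\sigma_1,\ldots,\sigma_r\in K}\bigl|J\setminus(\sigma_1\cup\cdots\cup\sigma_r)\bigr|.$$
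\end{theorem}

\begin{corollary}\label{cor:polygon}
For every $n\geq7$ there is a smooth closed Riemannian $n$-manifold $M$ of nonpositive sectional curvature such that:
\begin{itemize}
\item[{\it(a)}] $\pi_1(M)$ has no nontrivial abelian normal subgroup;
\item[{\it(b)}] $\TC(M)=n+6$ and $\deg(P_M)=\lceil n/2\rceil-1$;
\item[{\it(c)}] some finite cover $M'$ of $M$ has $\TC_r(M')=rn$ for all $r$.
\end{itemize}
\end{corollary}

Every closed aspherical $n$-manifold has $n\leq\TC\leq2n$. So the jump in Corollary~\ref{cor:polygon} is within six of the largest that a finite covering can produce.

Our lower bounds are not sharp for every nonpositively curved manifold. The Klein bottle has $\nu=2$ but $\TC=4$~\cite{CV}, and we do not determine the topological complexity of flat manifolds.

\section{Background}\label{sec:background}

\subsection{Topological complexity}
Recall that $\TC_r(X)$ is the least $t$ for which $X^r$ is a union of $t+1$ open sets, on each of which the $r$ projections to $X$ are homotopic. We write $\TC=\TC_2$. For a compact polyhedron the value does not change if arbitrary subsets are allowed in place of open ones~\cite{GC}. This gives:

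\begin{lemma}\label{lem:pieces}
Let $X$ be a compact polyhedron, and let $X^r$ be partitioned into finitely many pieces $E$, each with a weight in $\{0,\ldots,t\}$. Suppose that $\overline E\setminus E$ lies in the union of the pieces of smaller weight, and that the $r$ projections are homotopic on each $E$. Then $\TC_r(X)\leq t$.
\end{lemma}

\begin{proof}
The pieces of a given weight are closed, hence also open, in their union. The projections are therefore homotopic on that union.
\end{proof}

\subsection{Displacement functions}
Let $Y$ be an NPC polyhedron. The group $\pi_1(Y)$ is countable and torsion-free, and it acts freely, properly and cocompactly on the CAT(0) space $\widetilde Y$. We use the following facts from~\cite[Part~II]{BH}.
\begin{itemize}
\item The nearest point projection to a nonempty closed convex set does not increase distances (2.4).
\item A locally isometric embedding of NPC polyhedra is injective on fundamental groups, and it lifts to an isometric embedding of the universal covers (4.14).
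\item Each $d_s$ is convex. Its minimum, the translation length of $s$, is attained on a closed convex set $\Min(s)$. For $s\neq1$ this set splits as a metric product $Y'\times\R$, and $s$ translates the second factor (6.2, 6.8, 6.10).
\item The isometries of a CAT(0) space with constant displacement form an abelian group (6.15).
\item An abelian subgroup $S$ is free abelian of finite rank $k$ (7.6). The set $\Min(S)=\bigcap_{s\in S}\Min(s)$ is nonempty, and it is a union of $k$-flats on which $S$ acts as a lattice of translations (the flat torus theorem, 7.1).
\end{itemize}
By convexity, $s\in T(Y,y)$ if and only if $\tilde y$ is interior to $\Min(s)$.

\begin{lemma}\label{lem:abelian}
{\it(a)} Every subgroup contained in $T(Y,y)$ is abelian.

{\it(b)} If $Y$ is a closed manifold, then the elements of an abelian normal subgroup of $\pi_1(Y)$ have constant displacement on $\widetilde Y$.
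\end{lemma}

\begin{proof}
For a subgroup $S\subseteq T(Y,y)$, the convex set $\bigcap_{s\in S}\Min(s)$ contains $\tilde y$ and is $S$-invariant. The group $S$ acts on it freely, by isometries of constant displacement. This proves (a).

If $S$ is abelian and normal, then $\Min(S)$ is closed, convex, nonempty and $\pi_1(Y)$-invariant, so $Y$ deformation retracts to its image. A closed manifold cannot be deformed into a proper subset. Hence $\Min(S)=\widetilde Y$.
\end{proof}

\section{Diagonal subgroups and their energy}\label{sec:energy}

The hypotheses of Theorem~\ref{thm:main} are in force in this section and the next. Put $G=\pi_1(X)$. Choosing lifts of the $f_j$, we regard $\widetilde Y_j$ as a closed convex subset of $\widetilde X$, and $H_j=\pi_1(Y_j)$ as a subgroup of $G$ that preserves it. Set
$$Y=Y_1\times\cdots\times Y_r,\qquad \Pi=H_1\times\cdots\times H_r .$$
With the product metric, $d_s(w)^2=\sum_jd_{s_j}(w_j)^2$ for $s=(s_1,\ldots,s_r)\in\Pi$ and $w=(w_1,\ldots,w_r)\in\widetilde Y$. Define the \emph{imbalance} of $s$ at $w$ by
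$$b_s(w)=\max_{i,j}\,|d_{s_i}(w_i)-d_{s_j}(w_j)|.$$

A subgroup $S\leq\Pi$ is \emph{diagonal} if there are $g_1,\ldots,g_r\in G$ such that
\begin{equation}\label{diag}
g_1^{-1}s_1g_1=\cdots=g_r^{-1}s_rg_r\qquad\text{for all }s\in S.
\end{equation}
Subgroups and conjugates of diagonal subgroups are diagonal. A group is \emph{small} if it is abelian of rank at most $k$, and \emph{large} otherwise.

\begin{lemma}\label{lem:generic}
There is a point $q\in\widetilde Y$ over $U_1\times\cdots\times U_r$ such that, whenever $s\in\Pi$ and $b_s(q)=0$, the function $d_s$ is constant near $q$.
\end{lemma}

\begin{proof}
The zero set of $b_s$ is closed, so its frontier is nowhere dense. By Baire's theorem there is a point $q$ over $\prod U_j$ that avoids these countably many frontiers. If $b_s(q)=0$, then $b_s$ vanishes near $q$. Varying one coordinate at a time, and using $r\geq2$, we see that each $d_{s_j}$ is constant near $q_j$.
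\end{proof}

Fix such a point $q$. Let $\bar q=(y_1,\ldots,y_r)$ be its image in $Y$, and let
$$T=\{s\in\Pi\colon d_s\text{ is constant near }q\}=\prod\nolimits_jT(Y_j,y_j).$$

\begin{lemma}\label{lem:witness}
Every large diagonal subgroup $S$ has a finite subset $F$ such that no conjugate $\gamma F\gamma^{-1}$, with $\gamma\in\Pi$, is contained in $T$.
\end{lemma}

\begin{proof}
A diagonal subgroup contained in $T$ is isomorphic, by~(\ref{diag}), to a subgroup of $G$ that is conjugate into every $T(Y_j,y_j)$. It is therefore small, by Lemma~\ref{lem:abelian}(a) and the hypothesis of Theorem~\ref{thm:main}.

Choose a finite set $F_0\subseteq S$ that generates a large subgroup $S_0$. Suppose that $\gamma F_0\gamma^{-1}\subseteq T$. Then, for $s\in F_0$, the element $\gamma s\gamma^{-1}$ moves $q$ by exactly the translation length of $s$. Since the action is proper, conjugation by such elements $\gamma$ gives only finitely many homomorphisms $S_0\to\Pi$. The image of each of them is large and diagonal, so each sends some element of $S_0$ outside $T$. Add these finitely many elements to $F_0$.
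\end{proof}

For a finitely supported function $\mu\colon\Pi\to[0,1]$, define the \emph{energy}
$$E_\mu(w)=\sum_{s\in\Pi}\mu(s)\,d_s(w)^2,\qquad w\in\widetilde Y.$$
Convex functions of this kind are familiar from the theory of equivariant harmonic maps; see for instance~\cite{KS}. Call $w$ a \emph{$\delta$-minimizer} if $E_\mu(w)<\inf E_\mu+\delta$. The next lemma is the key point. It says that a diagonal subgroup is almost balanced wherever its energy is almost minimal.

\begin{lemma}\label{lem:balance}
If $\mu$ is supported in a diagonal subgroup $S$ and $w$ is a $\delta$-minimizer of $E_\mu$, then $\mu(s)\,b_s(w)^2<2\delta$ for all $s\in\Pi$.
\end{lemma}

\begin{proof}
For $s\in S$, let $\bar s\in G$ be the common value in~(\ref{diag}). For $u\in\widetilde X$ put $e(u)=\sum_s\mu(s)\,d(u,\bar su)^2$. Writing $u_j=g_j^{-1}w_j$, we have $d_{s_j}(w_j)=d(u_j,\bar su_j)$, and so
$$E_\mu(w)=e(u_1)+\cdots+e(u_r).$$
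As $w$ varies, $u_j$ ranges over the closed convex set $g_j^{-1}\widetilde Y_j$, which is invariant under every $\bar s$. The projection to this set commutes with every $\bar s$ and does not increase distances, so it does not increase $e$. Thus $\inf E_\mu=r\inf e$. For a $\delta$-minimizer and $i\neq j$, we get $e(u_i)+e(u_j)<2\inf e+\delta$.

Let $u$ be the midpoint of $u_i$ and $u_j$. Put $\alpha_s=d_{s_i}(w_i)$ and $\beta_s=d_{s_j}(w_j)$. Convexity gives $d(u,\bar su)\leq(\alpha_s+\beta_s)/2$, whence
$$\inf e\leq e(u)\leq\frac{e(u_i)+e(u_j)}2-\frac14\sum_s\mu(s)(\alpha_s-\beta_s)^2 .$$
Therefore $\sum_s\mu(s)(\alpha_s-\beta_s)^2<2\delta$.
\end{proof}

\section{The lower bound}\label{sec:lower}

A motion planner gives an action of $\Pi$ on a complex with diagonal stabilizers. This is the viewpoint of~\cite{FGLO,FO}. Simplices with small stabilizers can be handled by counting dimensions, in the spirit of~\cite{GLO,EFMO}. The new step is to deform the rest of the complex away from $\bar q$.

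For a simplicial $\Pi$-complex $\N$, write $\N_\Pi=(\widetilde Y\times\N)/\Pi$, and let $p\colon\N_\Pi\to Y$ be the projection. We consider only actions in which the stabilizer $\Pi_\sigma$ of a simplex $\sigma$ fixes its vertices.

\begin{proposition}\label{prop:avoid}
Let $\N$ be a finite dimensional simplicial $\Pi$-complex in which every $\Pi_\sigma$ is large and diagonal. Then the restriction of $p$ to any compact subset of $\N_\Pi$ is homotopic to a map that misses $\bar q$.
\end{proposition}

\begin{proof}
It suffices to treat the image $Z$ of $\widetilde Z=\Pi\cdot(D\times L)$, where $D\subseteq\widetilde Y$ is compact and $L\subseteq\N$ is a finite subcomplex. Put $\ell=\dim\N+1$.

\smallskip\noindent\emph{Step 1: a family of energies.}
For each simplex $\sigma$ of $L$, choose a finite set $F_\sigma\subseteq\Pi_\sigma$ as in Lemma~\ref{lem:witness}. Choose $\rho$ so that $d_s\leq\rho$ on $D$ for every $s$ in these finitely many sets. Let $\theta\colon\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,\rho]$ and to $0$ on $[\rho+1,\infty)$.

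For $\xi\in\N$, let $t_\sigma(\xi)$ be the barycentric coordinates of $\xi$ in the barycentric subdivision. The simplices $\sigma$ with $t_\sigma(\xi)>0$ form a chain with at most $\ell$ members. For $\zeta=(w,\xi)\in\widetilde Z$ define
$$\mu_\zeta(s)=\theta(d_s(w))\sum_{\sigma\colon s\in\Pi_\sigma}t_\sigma(\xi),\qquad E_\zeta=E_{\mu_\zeta}.$$
Each $\mu_\zeta(s)$ is continuous in $\zeta$, and locally in $\zeta$ only finitely many of them are nonzero. Moreover:
\begin{enumerate}
\item $E_{\gamma\zeta}(\gamma v)=E_\zeta(v)$ for $\gamma\in\Pi$ and $v\in\widetilde Y$.
\item $\mu_\zeta$ is supported in a diagonal subgroup, namely the stabilizer of the smallest simplex in the chain.
\item $\inf E_\zeta\leq C$ for a constant $C$ independent of $\zeta$. Indeed $\inf E_\zeta\leq E_\zeta(w)$, and by cocompactness the number of $s$ with $d_s(w)\leq\rho+1$ is uniformly bounded.
\item The set $\{s\colon\mu_\zeta(s)\geq1/\ell\}$ is not contained in $T$. Indeed, for $\zeta\in D\times L$ it contains $F_\sigma$, where $\sigma$ is a simplex with $t_\sigma(\xi)\geq1/\ell$. For a general $\zeta$ it therefore contains a conjugate of some $F_\sigma$.
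\end{enumerate}

\smallskip\noindent\emph{Step 2: the point $q$ is not an almost minimizer.}
The set $B=\{s\in\Pi\colon d_s(q)^2\leq\ell(C+1)\}$ is finite. Choose $0<\delta\leq1$ so small that, for $s\in B$, the inequality $b_s(q)^2<2\ell\delta$ forces $b_s(q)=0$.

Suppose that $q$ is a $\delta$-minimizer of $E_\zeta$ for some $\zeta\in\widetilde Z$. By (4) there is an $s\notin T$ with $\mu_\zeta(s)\geq1/\ell$. By (3) we have $E_\zeta(q)<C+1$, so $s\in B$. By (2) and Lemma~\ref{lem:balance} we have $b_s(q)^2<2\ell\delta$. Hence $b_s(q)=0$, and Lemma~\ref{lem:generic} gives $s\in T$, a contradiction. In view of (1), no point of the orbit $\Pi q$ is a $\delta$-minimizer of any $E_\zeta$.

\smallskip\noindent\emph{Step 3: a continuous choice of almost minimizers.}
Fix $\zeta$ and $0<\eta<1$. As $\mu_\zeta$ has finite support, $\mu_{\zeta'}\geq(1-\eta)\mu_\zeta$ for all $\zeta'$ near $\zeta$, and then $\inf E_{\zeta'}\geq(1-\eta)\inf E_\zeta$. So $\inf E_\zeta$ is lower semicontinuous in $\zeta$. Since $E_\zeta(v)$ is continuous in $\zeta$, a $\delta$-minimizer of $E_\zeta$ is also a $\delta$-minimizer of $E_{\zeta'}$ for all nearby $\zeta'$.

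We can thus cover $Z$ by finitely many evenly covered open sets $V_a$, with lifts $\widetilde V_a\subseteq\widetilde Z$, and find points $v_a\in\widetilde Y$ that are $\delta$-minimizers throughout $\widetilde V_a$. Let $\{\lambda_a\}$ be a subordinate partition of unity, pulled back to $\widetilde Z$. For $\zeta$ over $V_a$, let $\gamma_a(\zeta)\in\Pi$ be the element with $\zeta\in\gamma_a(\zeta)\widetilde V_a$. Let $\Phi(\zeta)$ be the barycenter of the points $\gamma_a(\zeta)v_a$ with weights $\lambda_a(\zeta)$, that is, the unique minimizer of
$$v\longmapsto\sum\nolimits_a\lambda_a(\zeta)\,d(v,\gamma_a(\zeta)v_a)^2 .$$
The map $\Phi\colon\widetilde Z\to\widetilde Y$ is continuous and equivariant. The points $\gamma_a(\zeta)v_a$ of positive weight are $\delta$-minimizers of the convex function $E_\zeta$, and $\Phi(\zeta)$ lies in their closed convex hull. So $\Phi(\zeta)$ is a $\delta$-minimizer too.

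By Step 2, $\Phi$ induces a map $Z\to Y-\bar q$. The geodesics from $w$ to $\Phi(w,\xi)$ give a homotopy from $p|_Z$ to this map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N=n_1+\cdots+n_r$ and $t=\TC_r(X)$, and suppose that $t+k<N$. By the K\"unneth theorem, some class $z\in H_N(Y)$ has nonzero image in $H_N(Y,Y-\bar q)$.

Pulling back a cover of $X^r$, we get an open cover $W_0,\ldots,W_t$ of $Y$ such that the $r$ maps $f_j\circ{\rm pr}_j$ are homotopic on each $W_i$. Homotopic maps induce conjugate homomorphisms. Hence the image in $\Pi$ of the fundamental group of any component of $W_i$ is diagonal.

Let $\N$ be the nerve of the cover of $\widetilde Y$ by the components of the preimages of the $W_i$, where each component is labeled by its index $i$. The vertices of a simplex have distinct labels, and $\Pi$ preserves labels. Thus $\dim\N\leq t$, each $\Pi_\sigma$ fixes the vertices of $\sigma$, and each $\Pi_\sigma$ is diagonal. A partition of unity subordinate to the $W_i$ gives an equivariant map $\widetilde Y\to\N$, and hence a section of $p\colon\N_\Pi\to Y$. So $z=p_*z'$ for some $z'\in H_N(\N_\Pi)$.

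The simplices with large stabilizer form an invariant subcomplex $\N'$, because a group with a large subgroup is large. Filter the pair $(\N_\Pi,\N'_\Pi)$ by the skeleta of $\N$. Since $\widetilde Y$ is contractible, the $N$-th homology of each layer is a direct sum of groups
$$H_{N-\dim\sigma}(\Pi_\sigma),\qquad\sigma\notin\N'.$$
These groups vanish, as $\Pi_\sigma$ is free abelian of rank at most $k$, while $N-\dim\sigma\geq N-t>k$. Hence $H_N(\N_\Pi,\N'_\Pi)=0$, and $z'$ is carried by a compact subset of $\N'_\Pi$. Proposition~\ref{prop:avoid}, applied to $\N'$, shows that $z$ comes from $H_N(Y-\bar q)$. This contradicts the choice of $z$.
\end{proof}

\section{Riemannian manifolds}\label{sec:riem}

\begin{lemma}\label{lem:null}
Let $Y$ be an NPC polyhedron that is a Riemannian manifold near $y$. For $1\neq s\in T(Y,y)$, let $v_s$ be the initial vector of the geodesic loop at $y$ that represents $s$. Then $R(\cdot,\cdot)v_s=0$. If a subgroup of rank $k$ is contained in $T(Y,y)$, then the vectors $v_s$ of its elements span a space of dimension $k$.
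\end{lemma}

\begin{proof}
The point $\tilde y$ is interior to $\Min(s)=Y'\times\R$, and $v_s$ is tangent to the factor $\R$. Near $\tilde y$, the unit vector field along this factor generates local isometries, and it is the gradient of the $\R$-coordinate. A Killing field that is a gradient is parallel, so $R(\cdot,\cdot)v_s=0$. The last assertion follows from the flat torus theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riem}]
The set $U$ of points where the minimum defining $\nu(M)$ is attained is open. By Lemma~\ref{lem:null}, a subgroup contained in $T(M,x)$, for $x\in U$, has rank at most $\nu(M)$. Apply Theorem~\ref{thm:main} with $X=Y_j=M$ and $U_j=U$.

If $\nu(M)>0$, then at every point there is a vector $v\neq0$ with $R(\cdot,\cdot)v=0$. The Ricci tensor is then degenerate everywhere, and the Gauss--Bonnet--Chern integrand vanishes identically, so $\chi(M)=0$. Thus each of the two stated conditions implies $\nu(M)=0$. The reverse inequality $\TC_r(M)\leq rn$ is the dimension bound.
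\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
The elements of $G=\pi_1(M)$ with constant displacement form an abelian normal subgroup $A$. By Lemma~\ref{lem:abelian}(b), its rank is $a$. Each function $d_s^2$ is real analytic on $\widetilde M$, so it is constant as soon as it is constant on a nonempty open set. Hence $T(M,x)=A$ for all $x$. Theorem~\ref{thm:main} gives $\TC_r\geq rn-a$, both for $M$ and for each of its finite covers. For $a=0$ this is the dimension bound.

Conjugation preserves translation length, and $A$ has only finitely many elements of bounded translation length. So the centralizer of $A$ has finite index in $G$. By~\cite[II.6.12]{BH}, some subgroup of finite index in $G$ has the form $A\times H$, and then $\cd(H)=n-a$. The product inequality~\cite{BGRT} bounds $\TC_r$ of the corresponding cover by
$$\TC_r(A)+\TC_r(H)\leq(r-1)a+r\,\cd(H)=rn-a.\qedhere$$
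\end{proof}

\begin{remark}
A product of closed nonpositively curved manifolds with $\nu=0$ again has $\nu=0$, and a closed aspherical manifold has $\cat=\dim$. By Theorem~\ref{thm:riem}, any family $\underline M=\{(M_i,*)\}$ of such manifolds satisfies the three hypotheses of~\cite[Theorem~1.6]{AGO}. Consequently, for every simplicial complex $K$,
$$\TC_r(\underline M^K)=r\max_{\sigma\in K}\sum_{i\in\sigma}\dim M_i .$$
\end{remark}

\section{Polyhedral products of surfaces}\label{sec:poly}

We use the notation of Theorem~\ref{thm:poly}. For $x\in\Sigma_1\times\cdots\times\Sigma_m$, put $\tau(x)=\{i\colon x_i\notin\partial\Sigma_i\}$. The polyhedral product is
$$M=\{x\colon\tau(x)\in K\},$$
where the empty set counts as a simplex. See~\cite{Dav} for the asphericity of polyhedral products in general. The space $M$ is connected: every point can be joined to $\prod\partial\Sigma_i$, and the components of this product can be joined by moving one coordinate at a time.

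Give each $\Sigma_i$ a metric of nonpositive curvature that is a product near the boundary, for instance by flattening a hyperbolic metric near its geodesic boundary. The curvature is negative on a nonempty open set $O_i$ in the interior. Give $M$ the induced length metric. Near a point $x$ with $\tau=\tau(x)$, the space $M$ is the metric product of:
\begin{itemize}
\item a convex disc in $\Sigma_i$, for each $i\in\tau$;
\item an interval in $\partial\Sigma_i$, for each $i\notin\tau$;
\item a neighborhood of the origin in the union of the orthants $[0,\infty)^\omega$, where $\omega$ runs over the link of $\tau$.
\end{itemize}
The link is a flag PL sphere of dimension $d-|\tau|-1$. So $M$ is a closed manifold of dimension $n=m+d$, and it is locally CAT(0) by Gromov's criterion~\cite[II.5.18, II.3.14]{BH}. Write
$$\kappa_r=\min_{\sigma_1,\ldots,\sigma_r\in K}\bigl|J\setminus(\sigma_1\cup\cdots\cup\sigma_r)\bigr|.$$

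\subsection{Proof of the lower bound in Theorem~\ref{thm:poly}}
Choose maximal simplices $\sigma_1,\ldots,\sigma_r$ that realize $\kappa_r$. For all $i$ and $j$ choose a boundary circle $B_{ij}$ of $\Sigma_i$, taking $B_{i1}\neq B_{i2}$ when $i\notin J$. The set
$$U_j=\prod_{i\in\sigma_j}O_i\times\prod_{i\notin\sigma_j}B_{ij}$$
is open in $M$, and it is a Riemannian product.

Let $x\in U_j$ and $1\neq s\in T(M,x)$. By Lemma~\ref{lem:null}, the geodesic loop representing $s$ starts tangent to the torus through $x$ formed by the factors $B_{ij}$. This torus is totally geodesic, so the loop stays in it. Thus $T(M,x)$ lies in the fundamental group $L_j\cong\Z^{[m]\setminus\sigma_j}$ of the torus.

Let $S\leq L_1$ be conjugate into every $L_j$. Take $s=(s_i)\in S$ and $i\notin\sigma_1$. The projection $M\to\Sigma_i$ sends $s$ to a conjugate of the $s_i$-th power of $B_{i1}$. There are two cases in which $s_i$ must vanish.
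\begin{itemize}
\item If $i\in\sigma_j$ for some $j$, the projection kills $L_j$. As $B_{i1}$ has infinite order, $s_i=0$.
\item If $i\notin J\cup\sigma_2$, the image of $s$ is also conjugate to a power of $B_{i2}$. Nontrivial powers of distinct boundary circles of a hyperbolic surface are not conjugate, so $s_i=0$.
\end{itemize}
Hence $S$ is supported on $J\setminus(\sigma_1\cup\cdots\cup\sigma_r)$, and its rank is at most $\kappa_r$. Theorem~\ref{thm:main} gives $\TC_r(M)\geq rn-\kappa_r$.

By Lemma~\ref{lem:abelian}(b), an abelian normal subgroup of $\pi_1(M)$ lies in $T(M,x)$ for every $x$. So its rank is at most $\kappa_r$ for every $r$. Since $\kappa_r=0$ for $r\geq m$, the subgroup is trivial.

\subsection{Proof of the upper bound in Theorem~\ref{thm:poly}}
We combine Grant's use of symmetries~\cite{Gra} with the count of distinct entries used for spheres in~\cite{GGY}. Here the symmetries are defined only on parts of $M$.

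Give $\Sigma_i$ a finite CW structure in which each boundary circle consists of one vertex and one edge. We partition $\Sigma_i^r$ into weighted pieces. For $i\notin J$, the pieces are the open product cells, weighted by dimension. For $i\in J$, identify $\partial\Sigma_i$ with $S^1$. The pieces outside $(S^1)^r$ are again the open product cells, weighted by dimension. The pieces of weight $w$ inside $(S^1)^r$ are the components of the set of tuples with exactly $w+1$ distinct entries. Each such component is the product of an open $w$-simplex and a circle, on which $S^1$ acts by simultaneous rotation of all entries.

The frontier of a piece lies in pieces of smaller weight. This needs checking only where the frontier of a $w$-cell meets $(S^1)^r$. A point there has at most $w-1$ entries different from the vertex of $S^1$. It therefore has at most $w$ distinct entries, and so weight at most $w-1$.

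Partition $\prod_i\Sigma_i^r$ into products of pieces, and add the weights. The frontier condition persists. Write points as $(x^1,\ldots,x^r)$ with $x^j\in\prod_i\Sigma_i$. The sets $\tau_j=\tau(x^j)$ are constant on each product piece, so $M^r$ is a union of such pieces.

Let $E$ be a piece in $M^r$, and put $I=J\setminus(\tau_1\cup\cdots\cup\tau_r)$. The $i$-th factor of $E$ has weight at most $r-1$ if $i\in I$, and at most $r+|\{j\colon i\in\tau_j\}|$ otherwise. So the weight of $E$ is at most
$$rm+\sum\nolimits_j|\tau_j|-|I|\leq rn-\kappa_r .$$

The torus $\mathbb T=(S^1)^I$ acts freely on
$$M_I=\{x\in M\colon x_i\in\partial\Sigma_i\text{ for all }i\in I\}.$$
This space is the product of $\mathbb T$ with the polyhedral product over the full subcomplex of $K$ on $[m]\setminus I$, so it is path-connected. The piece $E$ is the product of $\mathbb T$ and an open cell. It deformation retracts to a single orbit $\{(gx^1,\ldots,gx^r)\colon g\in\mathbb T\}$, with all $x^j\in M_I$. If $c_j$ is a path in $M_I$ from $x^1$ to $x^j$, then the paths $gc_j$ form a homotopy between the first and the $j$-th projections on this orbit. Hence all the projections are homotopic on $E$.

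Lemma~\ref{lem:pieces} now gives $\TC_r(M)\leq rn-\kappa_r$. This completes the proof of Theorem~\ref{thm:poly}.\qed

\subsection{Coverings and the generating function}

\begin{proof}[Proof of Corollary~\ref{cor:polygon}]
Let $K$ be the boundary of an $m$-gon, with $m=n-2\geq5$, and let each $\Sigma_i$ be a torus with an open disc removed. The metric on $M$ is smooth away from the torus $\prod\partial\Sigma_i$. A neighborhood of this torus is its metric product with a two-dimensional Euclidean cone of angle $m\pi/2>2\pi$. Replacing the tip of the cone by a rotationally symmetric cap of nonpositive curvature gives a smooth metric of nonpositive sectional curvature on $M$.

Part (a) is contained in Theorem~\ref{thm:poly}. Here $J=[m]$, and the largest number of vertices that $r$ edges can cover is $\min\{2r,m\}$. So
$$\TC_r(M)=rn-\max\{m-2r,0\}.$$
In particular $\TC(M)=n+6$, and
$$P_M(x)=nx(2-x)-(1-x)^2\sum_{2\leq r<m/2}(m-2r)\,x^{r-1},$$
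which has degree $\lceil m/2\rceil=\lceil n/2\rceil-1$. This proves (b).

Finally, let $\Sigma_i'\to\Sigma_i$ be a connected double cover. The boundary of $\Sigma_i$ is a commutator, so $\Sigma'_i$ has two boundary circles. The product of these covers restricts to a $2^m$-sheeted covering $M'=\mathcal Z(\{\Sigma'_i,\partial\Sigma'_i\},K)\to M$. For $M'$ the set $J$ is empty, and Theorem~\ref{thm:poly} gives (c).
\end{proof}

By Theorem~\ref{thm:analytic}, the manifolds of Corollary~\ref{cor:polygon} carry no real analytic metric of nonpositive curvature. They show that analyticity cannot be weakened to smoothness in that theorem.

\end{document}
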